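\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{latexsym,amsthm,amsmath,amssymb,url}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\AAG}{\textsc{Max-CSP$(\Gamma)$-AA}}
\newcommand{\val}{{\rm val}}
\newcommand{\avg}{{\rm avg}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Parameterized Complexity of All Boolean\\ Constraint Languages Above Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be a set of Boolean predicates, with no bound on their arity. In \AAG{} we are given constraints, each a predicate of $\Gamma$ applied to literals. We ask whether some assignment satisfies at least $k$ more constraints than a random assignment does in expectation, where $k$ is the parameter. The problem is known to be fixed-parameter tractable for bounded arity (Alon {\em et al.}, SODA 2010) and for linear equations over $\mathbb{F}_2$ (Crowston {\em et al.}, FSTTCS 2011), and to be para-NP-complete for clauses (Crowston {\em et al.}, LATIN 2012). We classify it for every $\Gamma$.

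Call $\Gamma$ {\em almost self-dual} if, for $P\in\Gamma$, the function $P(x)+P(\bar x)$ depends on a bounded number of variables. If $\Gamma$ is not almost self-dual, then the problem is fixed-parameter tractable when every predicate is a function of boundedly many parities, and para-NP-complete otherwise. If $\Gamma$ is almost self-dual, then the problem is in XP. It has a randomized fixed-parameter algorithm when the predicates have bounded degree modulo some prime, and is W[1]-hard otherwise. For an arbitrary $\Gamma$ the hardness reductions use polynomial advice. Thus linear equations are not the only source of tractability at unbounded arity, and some natural problems, such as satisfying majority constraints, have intermediate complexity. The main tool is a gap theorem on the greatest common divisors of the coefficients of Boolean functions.
\end{abstract}

\section{Introduction}

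For a constraint satisfaction problem, the simplest guarantee on the optimum is the expected value of a random assignment. Following Mahajan and Raman \cite{MR99} and Mahajan, Raman and Sikdar \cite{MRS09}, one asks whether this guarantee can be beaten by $k$, and takes $k$ as the parameter. The survey \cite{GY17} describes the resulting theory.

Three results mark out what is known for Boolean constraints. Alon {\em et al.} \cite{AGKSY} proved fixed-parameter tractability for all constraints of bounded arity. Crowston {\em et al.} \cite{Lin} proved it for {\sc MaxLin2-AA}, whose constraints are linear equations over $\mathbb{F}_2$ of any length. Crowston, Gutin, Jones, Raman and Saurabh \cite{Sat} then showed that {\sc MaxSat-AA}, whose constraints are clauses of any length, is para-NP-complete.\footnote{A second lower bound in \cite{Sat}, for clauses of length $\log\log n+\omega(1)$, assumes the exponential time hypothesis. Recent preprints report that this hypothesis is false; see \cite{Gas26,After}. Nothing in the present paper depends on its status.} The bounded-arity theorem was later extended to ordering constraints \cite{MMZ15} and to global cardinality constraints \cite{CZ17}.

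These results do not say which property separates long equations from long clauses, or what happens for other constraints. The known dichotomies for maximizing the number of satisfied constraints \cite{Cre95} and for minimizing the number of violated ones \cite{KKPW} concern finite languages. Above average, every finite language is tractable, so the whole question lies in the infinite ones. We answer it in this paper.

A {\em predicate} is a function $P:\{0,1\}^r\to\{0,1\}$. A {\em language} is a set $\Gamma$ of predicates that is closed under substituting literals for the arguments. As usual, a variable may be used in several arguments or in none. Any set of predicates generates a language in this way, and both the clauses and the linear equations do so.

\begin{quote}
\AAG{}\\ \nopagebreak
\emph{Instance:} A multiset $I$ of $m$ constraints, each a predicate of $\Gamma$ applied to some of the variables $x_1,\ldots,x_n$, and a nonnegative integer $k$.\\
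\emph{Parameter:} $k$.\\
\emph{Question:} Is there an $x\in\{0,1\}^n$ with $\val_I(x)\ge\avg(I)+k$?
\end{quote}
Here $\val_I(x)$ is the number of constraints satisfied by $x$, and $\avg(I)$ is its mean over all $x$. Constraints are given by truth tables unless stated otherwise, and their membership in $\Gamma$ is a promise.

\medskip
{\bf New Results.} We need three properties of a language $\Gamma$. Write $\bar x$ for the complement of $x$.
\begin{itemize}
\item $\Gamma$ has {\em bounded dimension} if, for some $c$, every $P\in\Gamma$ is a function of at most $c$ linear forms over $\mathbb{F}_2$.
\item $\Gamma$ is {\em almost self-dual} if, for some $c$ and every $P\in\Gamma$, the integer $P(x)+P(\bar x)$ depends on at most $c$ variables. It is {\em self-dual} if this integer always equals 1.
\item $\Gamma$ has {\em bounded degree modulo $p$} if, for some $d$, every $P\in\Gamma$ agrees modulo $p$ with an integer polynomial of degree at most $d$.
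\end{itemize}
Each property is preserved by substitution of literals, so it can be checked on generators.

\begin{theorem}\label{main}
Let $\Gamma$ be a language.
\begin{enumerate}
\item[(i)] If $\Gamma$ has bounded dimension, then \AAG{} is fixed-parameter tractable.
\item[(ii)] If $\Gamma$ is almost self-dual and has bounded degree modulo some prime, then \AAG{} has a randomized fpt algorithm with one-sided error.
\item[(iii)] If $\Gamma$ is almost self-dual and has unbounded degree modulo every prime, then \AAG{} is in XP and is W[1]-hard.
\item[(iv)] If $\Gamma$ has unbounded dimension and is not almost self-dual, then \AAG{} is para-NP-complete. It is NP-hard for $k=1$ or for $k=2$.
\end{enumerate}
The algorithms in (i) and (ii) also work when the constraints are given by circuits. The reductions in (iii) and (iv) use polynomial advice and constraints of logarithmic arity.
\end{theorem}

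The four cases cover all languages. The advice supplies the reduction with a few members of $\Gamma$, which is an arbitrary and possibly undecidable set. Thus a problem in (iv) is not in XP unless NP $\subseteq$ P/poly, and a problem in (iii) is not fpt unless {\sc Clique} has circuits of size $h(k)n^{O(1)}$ for some function $h$.

The following table gives examples, for which no advice is needed. In it, $Q_r$ is the $r$-ary predicate stating that the number of true arguments is 0 or 1 modulo 4.

\begin{center}
\begin{tabular}{ll}
\hline
Generators of $\Gamma$ & Complexity above average\\ \hline
linear equations & fpt \cite{Lin}\\
clauses & para-NP-complete \cite{Sat}\\
majority predicates of odd arity & in XP and W[1]-hard\\
$Q_r$ for $r\equiv3\pmod 4$ & randomized fpt\\
$Q_r$ for $r\equiv1\pmod 4$ & para-NP-complete\\
$Q_r$ for $r\equiv3\pmod 4$, and linear equations & para-NP-complete\\ \hline
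\end{tabular}
\end{center}

The last row shows that a union of two tractable languages can be hard. Part (ii) also covers all systems of polynomial equations of bounded degree over $\mathbb{F}_2$ in which complementing all variables changes the value of each polynomial. If constants are allowed as arguments, these new cases disappear and {\sc MaxLin2-AA} accounts for all tractability.

\begin{corollary}\label{const}
Let $\Gamma$ be a language that is also closed under substituting constants. Then \AAG{} is fpt if $\Gamma$ has bounded dimension. Otherwise it is para-NP-complete under reductions with polynomial advice.
\end{corollary}

The hardness proof starts from the idea of \cite{Sat}: a formula can be hidden in a subcube so small that it barely affects the average. To do this in $\Gamma$, we need an integer combination of constraints that equals $g\,y_1\cdots y_t$. Expressing polynomials by constraints is a known technique; see Jansen and W{\l}odarczyk \cite{JW}. Here, however, rescaling changes the parameter, so the size of $g$ is decisive. The combination has height $g$ and mean $g/2^t$. For linear equations $g$ is of order $2^t$, and nothing can be hidden. Theorem~\ref{gap} shows that unbounded dimension always forces $g=O(\lambda^t)$ for some $\lambda<2$. Its proof uses Ramsey's theorem to pass to a function on words with a neutral letter, a device familiar from circuit complexity (see, e.g., \cite{Crane}). Degrees of one Boolean function modulo different primes were studied earlier by Gopalan, Lovett and Shpilka \cite{GLS}.

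The hardness results are proved in Section~\ref{sec:neg} and the algorithms in Section~\ref{sec:pos}. Section~\ref{sec:open} lists open problems.

\medskip
{\bf Basics on Parameterized Complexity and Boolean Functions.} An algorithm is {\em fpt} if it runs in time $h(k)N^{O(1)}$ on inputs of size $N$, for some function $h$. The class XP allows time $N^{h(k)}$. A problem in NP is {\em para-NP-complete} if it is NP-hard for a fixed value of $k$. We prove W[1]-hardness by reduction from {\sc Clique}. See \cite{Book} for these notions. Logarithms are binary, and $[n]=\{1,\ldots,n\}$.

We identify a subset of $[r]$ with its indicator vector. Every $F:\{0,1\}^r\to\mathbb{Z}$ has a unique expansion
$$F(x)=\sum_{T\subseteq[r]}c_T(F)\prod_{i\in T}x_i,\qquad c_T(F)=\sum_{S\subseteq T}(-1)^{|T\setminus S|}F(S).$$
The {\em degree of $F$ modulo $q$} is the largest $|T|$ with $c_T(F)\not\equiv0\pmod q$. If $T$ is inclusion-minimal with this property, then $F(T)\not\equiv0\pmod q$. The same holds over $\mathbb{Z}$. The {\em top coefficient} of $F$ is $\tau(F)=c_{[r]}(F)$. We also use the Fourier expansion of $F$ in the characters $(-1)^{\sum_{i\in S}x_i}$; see \cite{OD}. If $F$ has degree at most $c$ over $\mathbb{Z}$, then its Fourier coefficients are multiples of $2^{-c}$ and vanish for $|S|>c$.

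The {\em dimension} of $F$ is the least number of linear forms over $\mathbb{F}_2$ that determine it. This is the Fourier dimension of \cite{GOSSW}. Two variables are {\em twins} if flipping both never changes $F$. This is an equivalence relation, and $F$ is a function of the parities of its classes. Conversely, a function of dimension $c$ has at most $2^c$ twin classes.

\section{Hardness Results}\label{sec:neg}

Call a class $\cF$ of functions $\{0,1\}^r\to\{-1,0,1\}$ {\em closed} if it is closed under substituting literals and constants. Let $g_t=g_t(\cF)$ be the greatest common divisor of the top coefficients of its members of arity $t$, with $g_t=0$ if they all vanish.

\begin{lemma}\label{basic}
Let $\cF$ be closed and let $t\ge1$.
\begin{enumerate}
\item[(a)] $g_t$ divides $c_T(F)$ whenever $F\in\cF$ and $|T|\ge t$. In particular, $g_t$ divides $g_{t+1}$.
\item[(b)] If the members of $\cF$ depend on unboundedly many variables, then $1\le g_t\le2^t$.
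\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient $c_T(F)$ is the top coefficient of the function obtained by setting the variables outside $T$ to 0. A top coefficient of arity $s$ is a difference of two top coefficients of arity $s-1$, obtained by fixing one variable. This proves (a).

Suppose that $g_t=0$. Then every $F\in\cF$ has degree less than $t$. By Parseval's identity it has at most $4^t$ nonzero Fourier coefficients, so it depends on at most $t4^t$ variables. Hence in (b) the number $g_t$ divides a nonzero top coefficient, whose absolute value is at most $2^t$.
\end{proof}

The parity functions show that (b) is tight. The next theorem says that only functions of few parities can come close to this bound.

\begin{theorem}\label{gap}
Let $\cF$ be a closed class of unbounded dimension. There are constants $C$ and $\lambda<2$ such that $1\le g_t\le C\lambda^t$ for all $t\ge1$.
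\end{theorem}
\begin{proof}
Lemma~\ref{basic}(b) gives $g_t\ge1$. If $g_t\le2$ for all $t$, we are done. So fix $d$ with $q:=g_d\ge3$. Every member of $\cF$ has degree less than $d$ modulo $q$, and the values $-1,0,1$ are distinct modulo $q$.

\medskip\noindent
{\em Step 1: blocks.} Let $\Sigma=\{0,1\}^3$. We claim that for every $n$ the class $\cF$ contains a function $H$ on $\Sigma^n$ with the following properties for each $s\in[n]$. We call the $n$ arguments {\em blocks}.
\begin{enumerate}
\item[(A)] If all blocks after the $s$th are $000$, then changing the $s$th block from $100$ to $010$ does not change $H$.
\item[(B)] There is an $\omega\in\Sigma$ such that, when all other blocks are $000$, changing the $s$th block from $\omega$ to $\omega\oplus110$ changes $H$.
\end{enumerate}

Take $F\in\cF$ with very many twin classes. We construct sets $A_1,A_2,\ldots$ of at most $d+1$ variables each. Let $S_s=A_1\cup\cdots\cup A_{s-1}$. For a variable $i\notin S_s$, there are at most $3^{2^{|S_s|}}$ possibilities for the map $Y\mapsto F(Y\cup\{i\})$ on the subsets of $S_s$. So we can choose variables $i_s,j_s\notin S_s$ that are not twins and satisfy
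\begin{equation}\label{same}
F(Y\cup\{i_s\})=F(Y\cup\{j_s\})\quad\mbox{for all }Y\subseteq S_s.
\end{equation}
The function $Y\mapsto F(Y)-F(Y\triangle\{i_s,j_s\})$ is nonzero modulo $q$ and has degree less than $d$ modulo $q$. Hence there is a set $W_s$ with $|W_s|<d$ and
\begin{equation}\label{diff}
F(W_s)\ne F(W_s\triangle\{i_s,j_s\}).
\end{equation}
Put $A_s=W_s\cup\{i_s,j_s\}$. The sets $A_s$ are distinct. The construction runs for any prescribed number of steps if $F$ has enough twin classes.

By the sunflower lemma \cite{ER}, we may assume that some $n+1$ of these sets have all their pairwise intersections equal to one set $Z$. Discard the first of them. For each remaining index $s$ we have $Z\subseteq S_s$, so $i_s,j_s\notin Z$ and $Z\subseteq W_s$. Set the variables of $Z$ to 1, and those outside the $n$ remaining sets to 0. For each remaining $s$, identify all variables of $A_s\setminus(Z\cup\{i_s,j_s\})$ into one variable, which is a dummy if this set is empty. Let $i_s$, $j_s$ and this variable form a block, and order the blocks by $s$. Then (\ref{same}) gives (A), and (\ref{diff}) gives (B).

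\medskip\noindent
{\em Step 2: words.} Properties (A) and (B) survive if we set some blocks to $000$ and drop them. Colour each set of $\ell$ blocks by the function on $\Sigma^\ell$ obtained by dropping all the others in this way. Start with sufficiently many blocks and apply Ramsey's theorem for $\ell=1,\ldots,n$. We obtain a function on $n$ blocks, satisfying (A) and (B), whose value depends only on the word formed by its nonzero blocks.

For each $n$ there are finitely many such functions, and dropping the last block gives one for $n-1$. By K\"onig's lemma there is a function $\Phi:\Sigma^*\to\{-1,0,1\}$ such that:
\begin{itemize}
\item the restriction of $\Phi$ to $\Sigma^n$ belongs to $\cF$ for every $n\ge1$;
\item inserting the letter $000$ into a word does not change $\Phi$;
\item $\Phi(u\cdot100)=\Phi(u\cdot010)$ for every word $u$;
\item $\Phi(\omega)\ne\Phi(\omega\oplus110)$ for some letter $\omega$.
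\end{itemize}
We finish the proof in two cases.

\medskip\noindent
{\em Case 1: $\Phi(uwwv)\ne\Phi(uv)$ for some words $u,v,w$.} Put $h(j)=\Phi(uw^jv)$ for $j\ge0$, and write $\Delta h(j)=h(j+1)-h(j)$. The function $h(j+x_1+\cdots+x_t)$ belongs to $\cF$. To see this, take the word $uw^{j+t}v$ and, for $i\in[t]$, replace every bit 1 in the $i$th copy of $w$ by $x_i$. The top coefficient of this function is $\Delta^th(j)$. Hence
\begin{equation}\label{div}
g_t\mbox{ divides }\Delta^th(j)\quad\mbox{for all }t\ge1,\ j\ge0.
\end{equation}
By Newton's formula, $h(j)\equiv\sum_{i<d}\Delta^ih(0)\binom ji\pmod q$. So $h$ has period $L=q\cdot d!$ modulo $q$, and therefore also over the integers.

Let $h'(j)=h(j)+h(j+1)$. Expand it as $h'(j)=\sum_\zeta a_\zeta\zeta^j$, where $\zeta$ ranges over the $L$th roots of unity. The coefficient $a_\zeta$ is $1+\zeta$ times the corresponding coefficient of $h$, so $\zeta=-1$ does not occur. Since $h(2)\ne h(0)$, the function $h'$ is not constant, so $a_\zeta\ne0$ for some $\zeta\ne1$. It follows that
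$$\Delta^th'(j)=\sum_{\zeta\ne-1}a_\zeta(\zeta-1)^t\zeta^j$$
is nonzero for some $j$. By (\ref{div}) this integer is a multiple of $g_t$. Thus $g_t\le C\lambda^t$, where $C=\sum_\zeta|a_\zeta|$ and $\lambda=\max_{\zeta\ne-1}|\zeta-1|<2$.

\medskip\noindent
{\em Case 2: $\Phi(uwwv)=\Phi(uv)$ for all words $u,v,w$.} Identify words $w$ and $w'$ if $\Phi(uwv)=\Phi(uw'v)$ for all $u,v$. In the quotient monoid $G$ every element squares to the identity. So $G$ is an abelian group of exponent at most 2, and it is finite because the letters generate it. Write $G$ additively, and let $\varphi(b)$ be the class of the letter $b$. Then $\varphi(000)=0$, and
$$\Phi(b_1\cdots b_n)=\psi(\varphi(b_1)+\cdots+\varphi(b_n))$$
for a function $\psi:G\to\{-1,0,1\}$. By the definition of $G$, no nonzero translation leaves $\psi$ invariant.

The last two properties of $\Phi$ now give $\varphi(100)=\varphi(010)$ and $\varphi(\omega)\ne\varphi(\omega\oplus110)$. So $\varphi$ is not linear over $\mathbb{F}_2$. A map on the cube that vanishes at $000$ and sums to zero on every two-dimensional face is linear. Hence some face has values $\gamma_{00},\gamma_{01},\gamma_{10},\gamma_{11}$ whose sum $\gamma$ is nonzero. Define an operator $D$ on functions $\theta:G\to\mathbb{R}$ by
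$$D\theta(a)=\theta(a+\gamma_{11})-\theta(a+\gamma_{10})-\theta(a+\gamma_{01})+\theta(a+\gamma_{00}).$$
For every $a\in G$, the function $\psi(a+\gamma_{x_1y_1}+\cdots+\gamma_{x_sy_s})$ of $2s$ variables belongs to $\cF$. Its top coefficient is $D^s\psi(a)$, which is therefore divisible by $g_{2s}$.

Let $\psi'(a)=\psi(a)-\psi(a+\gamma)$. This function is not identically zero, and it is a linear combination of characters $\chi$ of $G$ with $\chi(\gamma)=-1$. Such a character is an eigenfunction of $D$. Its eigenvalue is a sum of four signs whose product is $-1$, so it equals $\pm2$. Hence $D^{2\ell}\psi'=4^\ell\psi'$, and $g_{4\ell}$ divides every value of $4^\ell\psi'$. So $g_{4\ell}\le2\cdot4^\ell$. By Lemma~\ref{basic}(a), $g_t\le g_{4\lceil t/4\rceil}\le8\cdot2^{t/2}$.
\end{proof}

We now attach two closed classes to a language $\Gamma$. For $P\in\Gamma$, put
$$P^+(x)=P(x)+P(\bar x)-1,\qquad P^-(x)=P(x)-P(\bar x).$$
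Both functions take values in $\{-1,0,1\}$, and $2P=1+P^++P^-$. For a sign $\sigma$, let $\cF^\sigma$ consist of the functions $F(y)=P^\sigma(0,y)$ with $P\in\Gamma$. This class is closed: to substitute 0 or 1 in $F$, substitute the first variable of $P$ or its negation. Write $g^\sigma_t=g_t(\cF^\sigma)$. Treating $\sigma$ as the number $\pm1$, we have
\begin{equation}\label{lift}
P^\sigma(z,x_1,\ldots,x_t)=\sigma^zF(x_1\oplus z,\ldots,x_t\oplus z).
\end{equation}
So passing from $F$ to $P^\sigma$ increases the dimension and the number of relevant variables by at most one. The same is true of the degree modulo any $q$, because the right side equals $(1-z)F(x)+\sigma zF(\bar x)$.

Our instances will have variables $z,x_1,x_2,\ldots$. We describe their assignments by the coordinates $z$ and $y_i=x_i\oplus z$, which is a bijective change of variables. An instance $I$ {\em realizes} a function $\Theta(z,y)$ if $\val_I-\Theta$ is constant. It is then a {\sc Yes}-instance exactly when $\max\Theta\ge\Ex\Theta+k$.

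\begin{lemma}\label{gadget}
Suppose that $g=g_t^\sigma\ne0$, and let $f:\{0,1\}^t\to\mathbb{Z}$ satisfy $|f|\le B$. Then $\sigma^zg\,f(y_1,\ldots,y_t)$ is realized by $B2^{O(t)}$ constraints of arity $t+1$. They can be computed in time $(B2^t)^{O(1)}$ from a list of at most $t+1$ predicates of $\Gamma$ of arity $t+1$. The list depends only on $t$ and $\sigma$.
\end{lemma}
\begin{proof}
Choose $F_1\in\cF^\sigma$ of arity $t$ with $\tau(F_1)\ne0$. Add further functions until the greatest common divisor of their top coefficients is $g$. Each addition can be made to at least halve it, so $s\le t+1$ functions $F_1,\ldots,F_s$ suffice. The list consists of the corresponding predicates. Write $g=\sum_i\alpha_i\tau(F_i)$ with integers $\alpha_i$. Reducing $\alpha_2,\ldots,\alpha_s$ modulo $\tau(F_1)$ and adjusting $\alpha_1$ makes all $|\alpha_i|\le2^{O(t)}$.

Let $y^S$ be obtained from $y$ by setting the coordinates outside $S$ to 0. For every $F$ of arity $t$,
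$$\sum_{S\subseteq[t]}(-1)^{t-|S|}F(y^S)=\tau(F)\,y_1\cdots y_t,$$
since the terms cancel in pairs if some $y_i=0$. By negating variables we get $g$ times the indicator of any point. Hence $gf$ is an integer combination of members of $\cF^\sigma$ whose coefficients have total absolute value $B2^{O(t)}$.

By (\ref{lift}), each function $\sigma^zF(y)$ equals $P(z,x)\pm P(\bar z,\bar x)$ up to a constant. It remains to remove the negative signs. The sum of $P(w\oplus a)$ over all $a\in\{0,1\}^{t+1}$ does not depend on $w$. So the $2^{t+1}-1$ constraints with $a\ne0$ realize $-P(w)$.
\end{proof}

\begin{theorem}\label{paranp}
Suppose that $\Gamma$ has unbounded dimension and is not almost self-dual. Then \AAG{} is NP-hard for $k=1$ or for $k=2$, under reductions with polynomial advice.
\end{theorem}
\begin{proof}
Since $\Gamma$ is not almost self-dual, the members of $\cF^+$ depend on unboundedly many variables. So $1\le g^+_t\le2^t$ by Lemma~\ref{basic}(b). Since $2P=1+P^++P^-$, there is a sign $\sigma$ for which $\cF^\sigma$ has unbounded dimension. Let $C$ and $\lambda$ be given by Theorem~\ref{gap} for this class.

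Consider a 3-CNF formula with $M\ge8$ clauses, each on three distinct variables. Let $\nu(y)$ be the number of clauses falsified by $y$, so that $\Ex\nu=M/8$. Choose $d=O(\log M)$ with $C\lambda^{d+3}M\le2^d$, and define
\begin{itemize}
\item $g=g^\sigma_{d+3}$, so that $gM\le2^d$;
\item $U$, a multiple of $g^+_d$ with $2^d\le U<2^{d+1}$;
\item $a=\lfloor U/g\rfloor+1$, so that $a>M$ and $1\le ga-U\le g$.
\end{itemize}
Add $d$ new $y$-coordinates, and let $V$ be their product. Put
$$\Theta=V\cdot\big(-U+\sigma^zg\,(a-\nu(y))\big).$$
We realize $-UV$ by Lemma~\ref{gadget} with sign $+$ and $t=d$. We realize $\sigma^zgaV$, and each of the $M$ terms of $-\sigma^zgV\nu$, by the same lemma with sign $\sigma$ and $t=d+3$. The instance has size $M^{O(1)}$.

If the formula is satisfiable, then $\max\Theta\ge ga-U\ge1$. Otherwise $0<a-\nu(y)\le a-1$ for all $y$, and so $\max\Theta\le0$.

If $\sigma=-$, then $\Ex\Theta=-U/2^d\in(-2,-1]$, and we take $k=2$. If $\sigma=+$, then $\Ex\Theta=2^{-d}(ga-U-gM/8)\in(-1/8,0]$, and we take $k=1$. In both cases $0<\Ex\Theta+k\le1$. Hence we have a {\sc Yes}-instance if and only if the formula is satisfiable.
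\end{proof}

With truth tables, $\avg(I)$ is computable in polynomial time, so the problem is in NP. This proves Theorem~\ref{main}(iv).

\begin{theorem}\label{w1}
Suppose that $\Gamma$ is almost self-dual and has unbounded degree modulo every prime. Then \AAG{} is W[1]-hard under reductions with polynomial advice.
\end{theorem}
\begin{proof}
We first show that $g^-_t\in\{1,2\}$ for every $t$. Otherwise some $g_t^-$ is divisible by a number $q$ that is 4 or an odd prime. By Lemma~\ref{basic}(a) and (\ref{lift}), every $P^-$ then has degree at most $t$ modulo $q$. The functions $P^+$ depend on boundedly many variables, so $2P$ has bounded degree modulo $q$. Thus $\Gamma$ has bounded degree modulo 2 if $q=4$, and modulo $q$ otherwise. This is a contradiction.

Now let $(H,\kappa)$ be an instance of {\sc Clique} with $\kappa\ge2$. Encode the vertices of $H$ by strings of length $\ell=\lceil\log|V(H)|\rceil$. Let $f:\{0,1\}^{2\ell}\to\{0,1\}$ indicate the pairs of strings that encode adjacent vertices. Take $\kappa$ disjoint groups $Y_1,\ldots,Y_\kappa$ of $\ell$ $y$-coordinates each. By Lemma~\ref{gadget}, the function
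$$\Theta=2(-1)^z\sum_{i<j}f(Y_i,Y_j)$$
is realized by an instance of polynomial size. Its mean is 0. It reaches $k=\kappa(\kappa-1)$ if and only if $H$ has a clique on $\kappa$ vertices.
\end{proof}

In both reductions, $g_t^\sigma$ may be replaced by the absolute value of any nonzero top coefficient of arity $t$ in $\cF^\sigma$ that obeys the same upper bound. The list in Lemma~\ref{gadget} is then a single predicate. For the table in the introduction, such predicates are explicit, so no advice is needed:
\begin{itemize}
\item For clauses, $\cF^+$ contains $y_1\vee\cdots\vee y_t$, with top coefficient $\pm1$.
\item Majority predicates are self-dual, and $\cF^-$ contains $2y_1\cdots y_t-1$, with top coefficient 2.
\item For linear equations, $\cF^+$ contains $(-1)^{y_1+\cdots+y_t}$, with top coefficient $\pm2^t$.
\item The predicate $Q_r$ has degree 2 modulo 2 for $r\ge2$. It is self-dual for $r\equiv3\pmod4$, and invariant under complementation for $r\equiv1\pmod4$. Accordingly, $\cF^-$ or $\cF^+$ contains all functions $h(j+y_1+\cdots+y_t)$, where $h$ repeats the values $1,1,-1,-1$. Since $\Delta^2h(j)=-2h(j+1)$, one of these functions has top coefficient $\pm2^{\lceil t/2\rceil}$.
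\end{itemize}

\section{Algorithmic Results}\label{sec:pos}

For $k=0$ the answer is always {\sc Yes}, so we assume $k,m\ge1$. We write $N$ for the input size.

In {\sc MaxLin2-AA} we are given linear equations over $\mathbb{F}_2$ with positive integer weights of total $W$. We ask whether equations of weight at least $W/2+k$ can be satisfied simultaneously. Crowston {\em et al.} \cite{Lin} solve this problem in time $2^{O(k\log k)}N^{O(1)}$. The first part of Theorem~\ref{main} follows from their result by the Fourier reduction used in \cite{AGKSY,Sat}.

\begin{theorem}\label{dim}
If $\Gamma$ has bounded dimension, then \AAG{} is solvable in time $2^{O(k\log(k+1))}N^{O(1)}$, even if the constraints are given by circuits.
\end{theorem}
\begin{proof}
Let $c$ bound the dimension. Every constraint has degree at most $c$ modulo 2. So we can test whether two of its variables are twins by examining only the points of weight at most $c$. There are at most $b=2^c$ twin classes, and at most $2^b$ evaluations give the constraint as a function of their parities. We thus find its Fourier expansion, whose coefficients are multiples of $2^{-b}$. Adding the expansions gives
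$$\val_I(x)-\avg(I)=\sum_{S\ne\emptyset}a_S(-1)^{\sum_{i\in S}x_i}.$$
For each $a_S\ne0$, create an equation of weight $2^{b+1}|a_S|$. It says that $\sum_{i\in S}x_i$ is 0 if $a_S>0$, and 1 if $a_S<0$. The satisfied weight minus $W/2$ equals $2^b(\val_I(x)-\avg(I))$. So we solve {\sc MaxLin2-AA} with parameter $2^bk$.
\end{proof}

The hard instances of Theorem~\ref{paranp} have assignments far below the average and none far above it. In an almost self-dual language this cannot happen. The proof of the next lemma uses the fourth moment method of \cite{AGKSY}.

\begin{lemma}\label{window}
Let $\Gamma$ be almost self-dual. Given $(I,k)$, we can compute in polynomial time a nonempty set $J\subseteq\{0,\ldots,m\}$ of $O(k^2)$ consecutive integers with the following property: $(I,k)$ is a {\sc Yes}-instance if and only if $\val_I$ takes a value outside $J$. If $\Gamma$ is self-dual, then $|J|\le2k$. The constraints may be given by circuits.
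\end{lemma}
\begin{proof}
Suppose that every $P^+$ depends on at most $c$ variables. We can interpolate $P^+$ from the points of weight at most $c$. Since $\Ex P=(1+\Ex P^+)/2$, this lets us compute $\avg(I)$. Let
$$X(x)=\val_I(x)+\val_I(\bar x)-2\,\avg(I).$$
Then $X$ has mean 0 and degree at most $c$, and its Fourier coefficients are multiples of $2^{-c}$.

Assume that $(I,k)$ is a {\sc No}-instance. Then $X<2k$ everywhere, so $\Ex|X|=2\,\Ex\max(X,0)\le4k$. Bonami's inequality \cite[Chapter 9]{OD} states that $\Ex X^4\le9^c(\Ex X^2)^2$. By H\"older's inequality, $(\Ex X^2)^3\le(\Ex|X|)^2\,\Ex X^4$. Together these give $\Ex X^2\le16\cdot9^ck^2$. Every Fourier coefficient $a$ of $X$ satisfies $|a|\le2^ca^2$. So, by Parseval's identity, $|X|\le16\cdot18^ck^2$ everywhere. For every $x$ we obtain
$$\val_I(x)-\avg(I)=X(x)-\big(\val_I(\bar x)-\avg(I)\big)>-K,$$
where $K=17\cdot18^ck^2$. If $\Gamma$ is self-dual, then $X=0$ and we may take $K=k$.

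Let $J$ consist of the integers $j\in\{0,\ldots,m\}$ with $\avg(I)-K<j<\avg(I)+k$. It contains $\lfloor\avg(I)\rfloor$. All values of a {\sc No}-instance lie in $J$, and a {\sc Yes}-instance has a value above $J$.
\end{proof}

It therefore remains to decide whether the function
\begin{equation}\label{R}
R(x)=\prod_{j\in J}(\val_I(x)-j)
\end{equation}
is nonzero somewhere on $\{0,1\}^n$.

\begin{theorem}\label{xp}
If $\Gamma$ is almost self-dual, then \AAG{} is solvable in time $N^{O(k^2)}$.
\end{theorem}
\begin{proof}
Suppose that $R\ne0$, and let $T$ be inclusion-minimal with $c_T(R)\ne0$. Then $R(T)\ne0$. Expanding (\ref{R}) shows that $T$ is a union of $|J|$ sets, each a possibly empty subset of the variables of one constraint. Since the constraints are given by truth tables, there are at most $N$ such subsets. We evaluate $\val_I$ at all of the at most $N^{|J|}$ unions.
\end{proof}

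Theorems~\ref{w1} and \ref{xp} prove Theorem~\ref{main}(iii).

For part (ii) we show that $R$, if it is nonzero at all, is nonzero at many points. Let $v_p(a)$ be the exponent of the prime $p$ in the integer $a$, with $v_p(0)=\infty$. The next lemma is an application of modulus-amplifying polynomials; see Beigel and Tarui \cite{BT}.

\begin{lemma}\label{amplify}
If a predicate $P$ has degree at most $d$ modulo $p$, where $d\ge1$, then $v_p(c_T(P))\ge|T|/(2d)-1$ for every $T$.
\end{lemma}
\begin{proof}
Let $Q$ be an integer polynomial of degree at most $d$ that agrees with $P$ modulo $p$. For $j\ge1$, put
$$A_j(s)=\sum_{i=j}^{2j-1}\binom{2j-1}{i}s^i(1-s)^{2j-1-i}.$$
Then $s^j$ divides $A_j(s)$, and $(1-s)^j$ divides $1-A_j(s)$. So $A_j(Q(x))\equiv P(x)\pmod{p^j}$ for all $x$. Hence $p^j$ divides $c_T(P)$ whenever $|T|>(2j-1)d$. Take $j=\lfloor|T|/(2d)\rfloor$; if this is 0, there is nothing to prove.
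\end{proof}

\begin{theorem}\label{fpt}
Let $\Gamma$ be almost self-dual and of bounded degree modulo a prime $p$. Then \AAG{} has a randomized algorithm with running time $2^{O(k^2)}N^{O(1)}$. It never accepts a {\sc No}-instance, and it accepts a {\sc Yes}-instance with probability at least $2/3$. If $\Gamma$ is self-dual, the running time is $2^{O(k)}N^{O(1)}$. The constraints may be given by circuits.
\end{theorem}
\begin{proof}
Let $d\ge1$ bound the degree modulo $p$, and let $L=|J|$. The bound of Lemma~\ref{amplify} is preserved by sums and holds for integer constants. So it holds for every factor of (\ref{R}). A coefficient $c_T(R)$ is a sum of products of $L$ coefficients of these factors, indexed by sets whose union is $T$. Therefore
\begin{equation}\label{valR}
v_p(c_T(R))\ge|T|/(2d)-L.
\end{equation}

Suppose that $R\ne0$, and let $b=\min_xv_p(R(x))$. At a point $x$ with $R(x)\ne0$, the factors in (\ref{R}) are $L$ consecutive nonzero integers of absolute value at most $m$. Let $a^*$ be a factor for which $v_p$ is largest. Every other factor $a$ satisfies $v_p(a)\le v_p(a-a^*)$. The product of the numbers $|a-a^*|$ has the form $i!\,(L-1-i)!$, and so it divides $(L-1)!$. Consequently
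$$b\le v_p(a^*)+v_p((L-1)!)\le\log m+L.$$

The function $R/p^b$ takes integer values and is nonzero modulo $p$. By (\ref{valR}), its degree modulo $p$ is at most $2d(b+L)\le2d\log m+4dL$.

A nonzero multilinear polynomial of degree $e$ over a field is nonzero on at least a $2^{-e}$ fraction of the cube. Indeed, after fixing all variables outside a monomial of largest degree in any way, the polynomial is still nonzero. Hence a uniformly random $x$ satisfies $R(x)\ne0$ with probability at least $m^{-2d}2^{-4dL}$.

The algorithm evaluates $\val_I$ at $2m^{2d}2^{4dL}$ independent random points and accepts if some value lies outside $J$. Lemma~\ref{window} gives its correctness and its running time.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{const}]
By parts (i) and (iv) of Theorem~\ref{main}, it suffices to show that if $\Gamma$ is almost self-dual, then it has bounded dimension. Suppose that every $P^+$ depends on at most $c$ variables. Let $P\in\Gamma$, and let $P_0,P_1\in\Gamma$ be obtained by fixing one variable of $P$, say the first. Then
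$$P_1(x)-P_0(x)=P^+(1,x)-P_0^+(x),$$
which has degree at most $c$. This holds for every variable, so $P$ has degree at most $c+1$. As in the proof of Lemma~\ref{basic}(b), $P$ depends on a bounded number of variables.
\end{proof}

\section{Open Problems}\label{sec:open}

The algorithm of Theorem~\ref{fpt} is randomized, and we do not know a deterministic fpt algorithm for the same languages. It would also be good to know whether its factor $2^{O(k^2)}$ can always be reduced to $2^{O(k)}$.

The problems in Theorem~\ref{main}(iii) are W[1]-hard and lie in XP. Are they in W[1]? The case of majority predicates is a natural test.

Our reductions use repeated variables in an essential way. If each generator must be applied to literals of distinct variables, then the algorithms remain valid, but further tractable cases may appear. Finally, one can ask for the classification over larger domains, for example over a finite abelian group with translations in place of negations.

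\end{document}
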